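# Attaching leaves adds one: a short proof of the Brown–Cameron log-concavity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Cameron proved that the $k$-th iterated leafy extension of a graph has a strictly log-concave independence polynomial once $k$ exceeds an explicit bound given by the independence roots. We prove this in under a page, with a slightly better bound, using only the fundamental theorem of algebra. Two short supplements follow. The first proves their embedding corollary without roots. The second shows that no fixed $k$ works for all graphs, even for unimodality. In particular, the Levit–Mandrescu unimodality conjecture for very well-covered graphs is false.

## 1. Introduction

Graphs are finite and simple, with at least one vertex. The *independence polynomial* of $G$ is $I(G,x)=\sum_S x^{|S|}$, summed over the independent sets $S$ of $G$.

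The *leafy extension* $G^*$ is obtained by attaching a new leaf $v^*$ to every vertex $v$, and $G^{k*}$ is the result of applying this operation $k$ times. Every maximal independent set of $G^*$ contains exactly one vertex from each pair $\{v,v^*\}$. Thus $G^*$ is *very well-covered*: it has no isolated vertices, and each maximal independent set contains half of the vertices.

We call a real polynomial $a_0+a_1x+\dots+a_dx^d$ *strictly log-concave* if $a_j>0$ and $a_j^2>a_{j-1}a_{j+1}$ for $0\le j\le d$. Throughout, coefficients with indices out of range are zero. The ratios $a_j/a_{j-1}$ then decrease, so the coefficients are unimodal.

**Theorem (Brown and Cameron [2, Theorem 2.4]).** *Let*
$$M=\max\left\{\frac{\frac1{\sqrt3}|\operatorname{Im}z|+|\operatorname{Re}z|}{|z|^2}\;:\;I(G,z)=0\right\}.$$
*If $k>M$, then $I(G^{k*},x)$ is strictly log-concave.*

Since $\operatorname{Re}z\le|\operatorname{Re}z|$, the following statement contains their theorem.

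**Theorem 1.** *Let $G$ be a graph and $k$ a positive integer such that*
$$k>\frac{\frac1{\sqrt3}|\operatorname{Im}z|+\operatorname{Re}z}{|z|^2}\qquad\text{for every root $z$ of }I(G,x).\tag{1}$$
*Then $I(G^{k*},x)$ is strictly log-concave.*

### Previous work

The only earlier proof I know is the original one [2]. It has three parts:

1. an induction establishing the closed formula
$$I(G^{k*},x)=I\Big(G,\frac{x}{kx+1}\Big)(kx+1)^n\prod_{\ell=1}^{k-1}(\ell x+1)^{n2^{k-\ell-1}},\qquad n=|V(G)|;$$
2. a computation of the real and imaginary parts of the transformed roots $z/(1-kz)$, followed by an estimate of their ratio;
3. an appeal to a theorem of Brenti, Royle and Wagner [4] on polynomials with roots in a sector.

Brown and Cameron use the same method for an analogous half-plane result in [3].

Other results cover special cases. One extension gives log-concavity when $I(G,x)$ is already log-concave (Zhu [12]), and strict log-concavity when $G$ is a forest (Levit [7]). Hoang, Levit, Mandrescu and Pham [5] prove log-concavity for the related clique corona $G\circ K_p$ when $p\ge n^2/(4(n+1))$. These results do not give the theorem above, which applies to all graphs and whose bound does not change when $G$ is replaced by many disjoint copies of itself.

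### What is new

The proof in Section 2 needs neither the closed formula nor the estimate for the transformed roots. We write the independence polynomial as a product of factors $1+wx$, one for each vertex, allowing $w=0$. Attaching leaves then just adds $1$ to each $w$. In these terms, hypothesis (1) says that each real linear or quadratic factor of $I(G^{k*},x)$ is strictly log-concave. It remains only to multiply the factors. We prove that step in full, so no sector theorem is quoted.

The ingredients are classical. The one-step identity for $I(G^*,x)$, its reciprocal form and the resulting correspondence of roots appear in Levit and Mandrescu [9]. For the closure of log-concavity under products, see Hoggar [6]. Applying it to linear and quadratic factors is the standard argument behind the sector criterion; see Stanley [11]. The contribution of Section 2 is the direct route from these ideas to the full theorem.

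Sections 3 and 4 are not needed for Theorem 1. To my knowledge, the proof in Section 3 and the result of Section 4 are new.

## 2. Proof of Theorem 1

**Step 1: attaching leaves adds one.** For a graph $H$ on $n$ vertices, write
$$I(H,x)=\prod_{j=1}^n(1+w_jx).$$
We call $w_1,\dots,w_n$ the *weights* of $H$. They are the numbers $-1/z$, where $z$ runs over the roots of $I(H,x)$ with multiplicity, padded with zeros.

An independent set of $H^*$ consists of an independent set $S$ of $H$ and any subset of the $n-|S|$ new leaves not adjacent to $S$. Hence
$$I(H^*,x)=\sum_S x^{|S|}(1+x)^{n-|S|}=(1+x)^n\,I\Big(H,\frac{x}{1+x}\Big)=\prod_{j=1}^n\big(1+(w_j+1)x\big).\tag{2}$$
So the weights of $H^*$ are $w_1+1,\dots,w_n+1$ and $n$ zeros. Consequently, every nonzero weight of $G^{k*}$ is either a positive integer or $k-1/z$ for a root $z$ of $I(G,x)$.

**Step 2: each real factor is strictly log-concave.** Since $1/z=\bar z/|z|^2$, hypothesis (1) says exactly that each number $k-1/z=a+ib$ satisfies $\sqrt3\,a>|b|$. Thus every nonzero real weight gives a factor $1+ax$ with $a>0$. The nonreal weights come in conjugate pairs $a\pm ib$, and each pair gives a factor
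$$1+2ax+(a^2+b^2)x^2,\qquad\text{where } a>0 \text{ and } (2a)^2>a^2+b^2 .$$
All these factors are strictly log-concave.

**Step 3: products stay strictly log-concave.** Let $\sum a_rx^r$ and $\sum b_rx^r$ be strictly log-concave, of degrees $d$ and $e$. Their product $\sum c_jx^j$ has $c_j>0$ for $0\le j\le d+e$. For integers $r,s$ put
$$A_{r,s}=a_ra_s-a_{r-1}a_{s+1},\qquad B_{r,s}=b_rb_s-b_{r-1}b_{s+1}.$$
If $r\le s$, then $A_{r,s}\ge0$, because either $a_{r-1}a_{s+1}=0$ or $a_r/a_{r-1}\ge a_{s+1}/a_s$. The same holds for $B_{r,s}$. Now
$$c_j^2-c_{j-1}c_{j+1}=\sum_{r,s}A_{r,s}\,b_{j-r}\,b_{j-s}=\sum_{r\le s}A_{r,s}\,B_{j-s,\,j-r}.$$
The second equality pairs $(r,s)$ with $(s+1,r-1)$, using $A_{s+1,r-1}=-A_{r,s}$; the terms with $r=s+1$ vanish. Every term on the right is nonnegative. For $0\le j\le d+e$, the term with $r=s=\min(j,d)$ is positive. So the product is strictly log-concave.

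Multiplying the factors from Step 2 proves the theorem. $\blacksquare$

**Remark.** For $k=1$, completing the square turns (1) into
$$\Big|z-\Big(\tfrac12\pm\tfrac{\sqrt3}{6}i\Big)\Big|>\tfrac{\sqrt3}{3}\qquad\text{for both signs.}$$
So Theorem 1 also contains the two-circle theorem [2, Theorem 3.1], which has a separate proof in [2].

## 3. The embedding corollary without roots

Taking $k$ large in Theorem 1 gives the statement in the abstract of [2]: every graph is an induced subgraph of a very well-covered graph with a unimodal independence polynomial [2, Corollary 2.5]. This corollary can also be proved with no roots and no iteration.

Write $G\vee H$ for the *join*, the disjoint union of $G$ and $H$ with all edges added between them. Then $I(G\vee H,x)=I(G,x)+I(H,x)-1$.

**Proposition 2.** *For every graph $G$ and all sufficiently large $m$, the graph $(G\vee K_m)^*$ has a strictly log-concave independence polynomial. It is connected and very well-covered, and contains $G$ as an induced subgraph.*

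*Proof.* Only the first assertion needs proof. Let $n=|V(G)|$. Since $I(G\vee K_m,x)=I(G,x)+mx$, the first equality in (2) gives
$$I\big((G\vee K_m)^*,x\big)=(1+x)^m\Big[I(G^*,x)+mx(1+x)^{n-1}\Big].$$
The bracket has positive coefficients $c_0,\dots,c_n$. For $1\le j\le n$, the difference $c_j^2-c_{j-1}c_{j+1}$ is a quadratic in $m$ with leading coefficient
$$\binom{n-1}{j-1}^2-\binom{n-1}{j-2}\binom{n-1}{j}>0.$$
So the bracket is strictly log-concave for large $m$, and Step 3 finishes the proof. $\blacksquare$

## 4. The number of extensions must depend on the graph

Brown and Cameron asked whether every iterated leafy extension has a unimodal independence polynomial [2, Section 3]. This would follow from the conjecture of Levit and Mandrescu [8] that every very well-covered graph has one. The answer is no. We use joins, as in the earlier non-unimodal constructions of Alavi, Malde, Schwenk and Erdős [1] and of Michael and Traves [10].

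**Theorem 3.** *For every $k\ge1$ there is a graph $G$ such that $I(G^{k*},x)$ is not unimodal.*

*Proof.* Fix $k$ and let $L$ be large. Implied constants may depend on $k$. For $i=1,2$ put
$$v_i=\ln\frac{k+1+i}{k+1},\qquad m_i=\lfloor L/v_i\rfloor,$$
so that $0<v_1<v_2\le\ln2$. Let $G=m_1K_1\vee m_2K_2$, where $mK_i$ denotes $m$ disjoint copies of $K_i$. Then $G$ has $n=m_1+2m_2$ vertices, and
$$I(G,x)=(1+x)^{m_1}+(1+2x)^{m_2}-1.$$
The polynomial $F(x)=I(G^{k*},x)$ has degree $D=2^{k-1}n=O(L)$.

*Decomposition.* For a fixed number of vertices, the transformation in (2) is linear, so we may apply its $k$ iterations to the three terms of $I(G,x)$ separately. The computation in Step 1 gives $F=f_1+f_2-h$, where
$$h(x)=Q(x)(1+kx)^n,\qquad f_i(x)=Q(x)(1+kx)^{n-m_i}\big(1+(k+i)x\big)^{m_i},$$
and $Q$ is a product of factors $1+\ell x$ with $1\le\ell<k$. Coefficientwise, $h\le f_1$ and $h\le f_2$. Hence $F\ge f_i$ coefficientwise for $i=1,2$.

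*The two main terms have comparable mass.* The value $f_i(1)=e^{m_iv_i}h(1)$ lies between $\frac12e^Lh(1)$ and $e^Lh(1)$. Since $F(1)\le f_1(1)+f_2(1)$, we get
$$f_i(1)\ge F(1)/4\qquad(i=1,2).\tag{3}$$

*Their means are far apart.* The polynomial $f_i(x)/f_i(1)$ is the probability generating function of a sum $X_i$ of $D$ independent Bernoulli variables. In particular, $\operatorname{Var}X_i\le D/4$. The mean of $X_i$ is
$$\mu_i=\frac{h'(1)}{h(1)}+m_i\Big(\frac{k+i}{k+i+1}-\frac{k}{k+1}\Big)=\frac{h'(1)}{h(1)}+\frac{L}{k+1}\cdot\frac{1-e^{-v_i}}{v_i}+O(1).$$
The function $(1-e^{-v})/v=\int_0^1e^{-tv}\,dt$ is strictly decreasing. Therefore
$$\mu_1-\mu_2=\delta L+O(1)\qquad\text{for some }\delta=\delta(k)>0.\tag{4}$$

*Conclusion.* By Chebyshev's inequality, $|X_i-\mu_i|<\sqrt D$ with probability at least $3/4$. This window contains at most $3\sqrt D$ integers, so one of them, $j_i$, has probability at least $1/(4\sqrt D)$. By (3) and $F\ge f_i$, the coefficient of $x^{j_i}$ in $F$ is at least $F(1)/(16\sqrt D)$.

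If $F$ were unimodal, every coefficient with index between $j_1$ and $j_2$ would satisfy the same bound. The coefficients sum to $F(1)$, so $|j_1-j_2|\le16\sqrt D$. Then $|\mu_1-\mu_2|\le18\sqrt D=O(\sqrt L)$, which contradicts (4) for large $L$. $\blacksquare$

Since $G^{k*}$ is very well-covered, Theorem 3 disproves the Levit–Mandrescu conjecture. It also shows that the bound in Theorem 1 cannot be replaced by an absolute constant.
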